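\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Affine groups, quadratic forms, and simple braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bachiller's theorem on finite simple left braces,
including the construction, the exact criterion for simplicity, and the
examples of order $p_1p_2^{k(p_1-1)+1}$. The brace is a group of affine maps,
added in suitable coordinates. Since this group is transitive, every non-zero
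ideal contains one distinguished element, and the criterion follows by
computing the normal closure of that element. No matched, asymmetric or
semidirect product of braces is needed. The same argument shows that every
finite left brace embeds in a finite simple one.
\end{abstract}

{\bf Keywords:} Simple left braces, affine groups, quadratic forms, Yang-Baxter equation.

{\bf MSC:} 16T25, 20E22, 20F16.

\section{Introduction}

The study of set-theoretic solutions of the Yang-Baxter equation was proposed
by Drinfeld \cite{Drinfeld}. Those which are involutive and non-degenerate are
governed by the braces of Rump \cite{Rump}. A left brace carries an abelian
group law $+$ and a group law $\cdot$, linked by
$$
g\cdot(u+v)+g=g\cdot u+g\cdot v.
$$
By \cite{BCJ}, all the finite solutions of this kind can be built from finite
left braces, and this directs attention to the simple ones.

The first finite simple left braces of non-prime order are due to Bachiller.
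Given primes with $p_2\mid p_1-1$, a quadratic form on $(\Z/(p_2))^n$ and two
suitable linear maps $c$ and $f$, his main theorem \cite[Theorem 6.3]{B}
produces a left brace of order $p_1p_2^{n+1}$, and states that it is simple
exactly when the images of $c-\id$ and $f-\id$ span the whole space. The
hypotheses are realized in \cite[Section 7]{B} for every $n=k(p_1-1)$. The
proof develops the matched product of braces, applies it to the braces of
Heged\H{u}s \cite{Hegedus,CR}, analyses the ideals by cases, and checks the
examples with matrices. It was generalized in \cite{BCJO1}.

The simplest earlier approach that we know, and the closest to ours, is that of
Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO2}; see \cite{Damele} for a
recent use of it. One forms a semidirect product of two trivial braces, and
then applies the asymmetric product theorem of Catino, Colazzo and Stefanelli
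\cite{CCS}, which twists the sum by a $2$-cocycle. The simplicity criterion is
\cite[Theorem 5.7]{BCJO2}, the examples come from the ring
$(\Z/(p_2))[x]/(1+x+\cdots+x^{p_1-1})$, and the earlier constructions are
identified with asymmetric products in \cite[Section 6]{BCJO2}. In these papers,
and later in \cite{CJO2,CJO3}, the basic tool for simplicity is the fact that
$uv-u-v$ lies in an ideal whenever $u$ does, which is used to enlarge an ideal
one component at a time.

Here we prove Bachiller's theorem directly from the definitions. Our starting
point is the group $G$ of permutations of $(\Z/(p_2))^n$ generated by $c$, $f$
and the translations. This shortens each of the three parts of the proof.
First, as $G$ is already a group, the only thing to check is that one explicit
map is additive, and we obtain Bachiller's brace in its original coordinates.
Second, a non-trivial normal subgroup of a transitive group moves every point.
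This removes the analysis by cases: a single application of a lambda map puts
$f$ in any non-zero ideal, and two commutators finish the proof. Third, we take
the second elementary symmetric polynomial on the vectors with coordinate sum
zero. Its invariance is evident, so the examples need no matrices and no
separate treatment of the prime $2$.

Several ingredients are borrowed. Transporting a sum to a group through a
bijective $1$-cocycle goes back to \cite{ESS,Rump}. Correcting one coordinate by
a quadratic form is the idea behind \cite{Hegedus}. The same substitution
untwists the sum of an asymmetric product (see for instance
\cite[Lemma 3.1]{CJO3}), and, as an abstract group, $G$ is the multiplicative
group of the asymmetric product used in \cite{BCJO2}. The use of non-degeneracy
in (\ref{key}) below is taken from \cite{B}, ideals like our $J$ serve as
obstructions to simplicity in \cite{BCJO2,CJO2}, and the bilinear form of our
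examples appears, on functions modulo constants, in \cite[Section 5.1]{BCJO2}.
Our contribution is the argument with the permutation group $G$, which makes the
remaining machinery unnecessary.

Section 2 fixes the terminology. Section 3 proves the theorem, and Section 4
gives the examples. The general results of \cite{B} on extensions and matched
products are neither used nor reproved. Section 5 is not needed for Bachiller's
theorem. There we use the same argument to embed an arbitrary finite left brace
in a finite simple one.

\section{Basic facts about left braces}

\begin{definition}
Let $(G,\cdot)$ be a group which also carries an abelian group law $+$, and put
$\lambda_g(u):=gu-g$. We call $G$ a \emph{left brace} if every map $\lambda_g$
is additive.

An \emph{ideal} is a normal subgroup of $(G,\cdot)$ invariant under all the maps
$\lambda_g$. A non-zero left brace is \emph{simple} if it has no proper non-zero
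ideal.
\end{definition}

The additivity of $\lambda_g$ is just the identity displayed in the
introduction. The two neutral elements agree, because $0=\lambda_1(0)=0-1$.

\begin{lemma}\label{basic}
In a left brace, $\lambda_{gh}=\lambda_g\lambda_h$, and every ideal is an
additive subgroup.
\end{lemma}
\begin{proof}
We have $\lambda_g(hu-h)=\lambda_g(hu)-\lambda_g(h)=ghu-gh$, and
$u-v=\lambda_v(v^{-1}u)$.
\end{proof}

\section{Construction of simple braces from affine maps}

Let $p_1$ and $p_2$ be primes with $p_2\mid p_1-1$, let $n\geq1$, and put
$V=(\Z/(p_2))^n$. Let $Q$ be a quadratic form on $V$ which is non-degenerate,
in the sense that the bilinear form $b(x,y)=Q(x+y)-Q(x)-Q(y)$ has zero radical.
Suppose that $c,f\in GL(V)$, $\gamma\in(\Z/(p_1))^*$ and $z\in V$ satisfy
\begin{enumerate}[(a)]
\item $f$ and $\gamma$ have order $p_2$, and $c$ has order $p_1$;
\item $Q(fx)=Q(x)$ and $Q(cx)=Q(x)+zx^t$ for all $x\in V$;
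\item $fc=c^\gamma f$.
\end{enumerate}

\paragraph{Notation:} Vectors are rows. The matrices $C$, $F$, $B$ are defined
by $cx=(Cx^t)^t$, $fx=(Fx^t)^t$ and $b(x,y)=xBy^t$. We write $t_x$ for the
translation $y\mapsto x+y$ of $V$.

\medskip
By (a) and (c), each element of $H=\langle c,f\rangle$ is uniquely of the form
$c^af^s$, with $a\in\Z/(p_1)$ and $s\in\Z/(p_2)$. Consider the group of affine
maps $G=\{t_xh: x\in V,\ h\in H\}$, in which
$$
t_xh\cdot t_yh'=t_{x+hy}\,hh',\qquad
c^af^s\cdot c^{a'}f^{s'}=c^{a+\gamma^sa'}f^{s+s'}.
$$
We define a sum on $G$ by identifying it with the abelian group
$A=\Z/(p_1)\times V\times\Z/(p_2)$ through the bijection
\begin{equation}\label{coord}
t_xc^af^s\longleftrightarrow(a,\;x,\;s+Q(x)).
\end{equation}
Take $g=t_xh$, with $h=c^af^s$. The triple $(a',y,\eta)$ is the element
$t_yc^{a'}f^{\eta-Q(y)}$, so its product with $g$ on the left is
$(a+\gamma^sa',\ x+hy,\ s+\eta-Q(y)+Q(x+hy))$. Subtracting $g$ gives
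\begin{equation}\label{lambda}
\lambda_g(a',y,\eta)=\bigl(\gamma^sa',\;hy,\;\eta+b(x,hy)+Q(hy)-Q(y)\bigr).
\end{equation}
This formula is all we need to prove \cite[Theorem 6.3]{B}.

\begin{theorem}[Bachiller]\label{main}
Under the hypotheses above, $G$ is a left brace with additive group
$\Z/(p_1)\times(\Z/(p_2))^{n+1}$ and lambda maps
$$
\lambda_{(a,x,\xi)}=\left(\gamma^{s}~,~
\begin{pmatrix} C&0\\ z&1\end{pmatrix}^{a}
\begin{pmatrix} F^{s}&0\\ x(C^t)^{-a}BF^{s}&1\end{pmatrix}\right),
\qquad s=\xi-Q(x).
$$
It is simple if and only if $\im(c-\id)+\im(f-\id)=V$; in particular, it is
simple when $c-\id$ is invertible. The hypotheses force $n$ to be even if
$p_2=2$, and $z=0$ if $p_2\neq2$.
\end{theorem}

\begin{proof}
\emph{The brace.} By (b), the function $y\mapsto Q(hy)-Q(y)$ is linear for $h=c$
and $h=f$, and hence, by telescoping, for every $h\in H$. Thus (\ref{lambda}) is
additive in $(a',y,\eta)$, and $G$ is a left brace. The matrix formula is the
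equality $\lambda_g=\lambda_c^{\,a}\,\lambda_{t_uf^s}$, where $g=t_xc^af^s$ and
$u=c^{-a}x$, with both factors read from (\ref{lambda}).

\smallskip
\emph{Simplicity.} Put $W=\im(c-\id)+\im(f-\id)$ and
$J=\{t_xh:x\in W,\ h\in H\}$. It suffices to show that $J$ is the smallest
non-zero ideal of $G$.

Since $hy\equiv y\pmod W$ for all $h\in H$ and $y\in V$, the map
$\rho:G\to V/W$, $t_xh\mapsto x+W$, takes both sums and products to sums. Hence
$\rho\lambda_g=\rho$ for all $g$, and the kernel $J$ of $\rho$ is an ideal. It
is non-zero because it contains $f$.

Now let $I$ be any non-zero ideal. Some element of $I$ moves a point of $V$.
Conjugating it by a translation, we find $g=t_xh\in I$ with $x=g(0)\neq0$.
Choose $v\in V$ with $b(v,x)=1$. By (\ref{lambda}) and Lemma \ref{basic},
\begin{equation}\label{key}
f=(0,0,1)=\lambda_{t_v}(g)-g\in I.
\end{equation}
Being normal, $I$ contains $fcf^{-1}c^{-1}=c^{\gamma-1}$, which generates
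$\langle c\rangle$ because $\gamma\neq1$. So $H\subseteq I$. Then $I$ also
contains $ht_yh^{-1}t_y^{-1}=t_{hy-y}$ for all $h\in H$ and $y\in V$. Therefore
$J\subseteq I$, as required.

\smallskip
Finally, if $p_2=2$, then $b$ is alternating and non-degenerate, so $n$ is even.
If $p_2\neq2$, the linear form $zx^t=Q(cx)-Q(x)$ vanishes, because it takes the
same value at $x$ and $-x$.
\end{proof}

\section{Explicit examples}\label{examples}

Let $p_1$ and $p_2$ be any primes with $p_2\mid p_1-1$, and choose
$\gamma\in(\Z/(p_1))^*$ of order $p_2$. In the $\Z/(p_2)$-vector space with
basis $\{e_i:i\in\Z/(p_1)\}$, consider
$$
U=\Bigl\{\sum_i x_ie_i:\sum_ix_i=0\Bigr\},\qquad Q(x)=\sum_{\{i,j\}}x_ix_j,
$$
where the last sum runs over the unordered pairs of distinct indices. Every
permutation of the basis preserves $U$ and $Q$. We use
$$
c(e_i)=e_{i+1},\qquad f(e_i)=e_{\gamma i}.
$$

\begin{corollary}[Bachiller]\label{existence}
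For every $k\geq1$, there is a simple left brace with additive group
$\Z/(p_1)\times(\Z/(p_2))^{k(p_1-1)+1}$.
\end{corollary}
\begin{proof}
On $U$, conditions (b), with $z=0$, and (c) are clear. So is (a), since
$c^{p_1}=f^{p_2}=\id$ and both maps move $e_1-e_0$. For $x,y\in U$,
$$
b(x,y)=\sum_{i\neq j}x_iy_j=-\sum_ix_iy_i.
$$
A vector of $U$ which is orthogonal to all the $e_i-e_j$, or which is fixed by
$c$, has all its coordinates equal. It is then zero, because $p_2\nmid p_1$.
Thus $Q$ is non-degenerate and $c-\id$ is invertible on $U$. These properties
pass to the orthogonal sum $V=U^k$, of dimension $k(p_1-1)$, with $c$ and $f$
acting diagonally. Now apply Theorem \ref{main}.
\end{proof}

\begin{example}
For $p_1=3$, $p_2=2$ and $k=1$, the group $G$ consists of $24$ permutations of
the four points of $U$. So we get a simple left brace with multiplicative group
$S_4$.
\end{example}

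\begin{remark}
These are the braces of \cite[Section 7]{B}. Indeed, the vectors
$u_i=e_i-\sum_je_j$, $i\neq0$, form a basis of $U$ in which $c$ and $f$ have the
matrices used there. We have $b(u_i,u_j)=1$ for $i\neq j$, and
$Q(u_i)=\binom{p_1-1}{2}$. So, in this basis, $Q$ differs from the form
$\sum_{i<j}x_ix_j$ of \cite{B} by $\binom{p_1-1}{2}\sum_ix_i^2$, which is zero
for $p_2\neq2$ and linear for $p_2=2$. Changing $Q$ by a linear form composes
(\ref{coord}) with an automorphism of $A$, and this does not alter the sum on
$G$.
\end{remark}

\section{Simple braces containing a given brace}

The proof of Theorem \ref{main} uses very little about $H$, and we end with an
application of this. The brace in the next proposition can also be viewed as an
asymmetric product of a trivial brace by $H$; the case of a simple $H$ is
studied in \cite[Section 3]{BCJO2}.

\begin{proposition}\label{general}
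Let $H$ be a left brace of order $pm$, where $p$ is prime, $m>1$ and $p\nmid m$.
Suppose that $f\in H$ has additive order $p$, is fixed by all the lambda maps,
and lies in no proper ideal. Then $H$ is a sub-brace of a finite simple left
brace.
\end{proposition}
\begin{proof}
The powers of $f$ coincide with its multiples, so they form a lambda-invariant
subgroup $P$ of order $p$. As $P$ is not an ideal, it is not normal. Hence
$(H,\cdot)$ acts faithfully on the $m$ left cosets of $P$. Define $U$ and $Q$
over $\Z/(p)$ as in Section \ref{examples}, with these cosets as indices. Since
$p\nmid m$, the form $Q$ is non-degenerate on $U$, and $U$ is a complement to
the line of constant vectors, which $H$ fixes pointwise. So $H$ acts faithfully
on $U$, and the vectors $hy-y$, with $h\in H$ and $y\in U$, include all the
$e_i-e_j$ and span $U$.

Identify $G=\{t_xh:x\in U,\ h\in H\}$ with $U\times(H,+)$ through
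$t_xh\leftrightarrow(x,\,h+Q(x)f)$. The computation that gave (\ref{lambda}) now
gives
$$
\lambda_{t_xh}(y,w)=\bigl(hy,\;\lambda_h(w)+b(x,hy)f\bigr),
$$
so $G$ is a left brace with $H$ as a sub-brace. Exactly as in (\ref{key}), a
non-zero ideal $I$ contains $f$. Then $I\cap H$ is an ideal of $H$ containing
$f$, so $H\subseteq I$. Thus $I$ contains every commutator $t_{hy-y}$, and
$I=G$.
\end{proof}

It is known that the multiplicative group of a finite simple left brace can have
arbitrarily large derived length \cite{BCJO2}, and that its additive group can
contain any finite abelian group \cite{CJO3}. Both facts follow from the next
result, for which we know no earlier reference.

\begin{corollary}
Every finite left brace is a sub-brace of a finite simple left brace.
\end{corollary}
\begin{proof}
We use the wreath product of braces (see \cite{CJO}). For a left brace $K$, let
$K\wr\Z/(r)$ be $K^r\times\Z/(r)$ with the componentwise sum and the product
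$(u,i)(v,j)=(u\,\sigma^i(v),i+j)$, where $\sigma$ is the cyclic shift. Then
$\lambda_{(u,i)}(v,j)=(\lambda_u\sigma^i(v),j)$, so this is a left brace whose
lambda maps fix $(0,1)$.

Let $K$ have order $r>1$, and choose a prime $p\nmid r$. Put $L=K\wr\Z/(r)$ and
$M=L\wr\Z/(p)$, and let $E$ be the normal closure of $f=(0,1)$ in $(M,\cdot)$.
In the group $M/E$, the first two copies of $L$ coincide and commute. So $E$
contains the commutator subgroup $L'$ of the first copy. In $L/L'$, the $r$
copies of $K$ are identified, so a diagonal element $(u,\dots,u)$ becomes
$u^r=1$. Hence $E$ contains a sub-brace isomorphic to $K$.

Let $H$ be the sub-brace of $M$ generated by $E$. Its order is divisible by $pr$
and not by $p^2$. The conjugates of $\langle f\rangle$ in $M$ are Sylow
$p$-subgroups of $(H,\cdot)$, so they are conjugate in $H$. Thus an ideal of $H$
containing $f$ contains $E$, and equals $H$. Proposition \ref{general} now
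applies.
\end{proof}

\end{document}
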